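\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand\R{\mathbb{R}}
\newcommand\Sp{\mathbb{S}}
\newcommand\Id{\mathrm{Id}}
\newcommand\Vol{\mathrm{Vol}}
\newcommand\Fl{\mathrm{Fl}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Imm{\operatorname{Im}}
\newcommand\cP{\mathcal{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{hyp}{Hypothesis}

\begin{document}
\title{Universality of the scattering matrix in trapped scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a smooth compactly supported potential in the plane can be modified in an arbitrarily small open set, independently of $h$, so that along a sequence $h_j\to0$ its scattering matrix is exponentially close in norm to a prescribed family of unitary operators. The family need only be reciprocal and trivial at large impact parameters. In particular, a fixed smooth medium can be invisible, up to exponentially small errors, at a sequence of frequencies tending to infinity. We also obtain a potential with an integrable scattering map, satisfying the diversion hypothesis, for which every measure up to a given mass is a limit distribution of the phase shifts. This disproves the equidistribution theorem stated in \cite{Ing}.
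\end{abstract}

\section{Introduction}
Let $V\in C_c^\infty(\R^2)$ and $P_V:=-h^2\Delta+V$. All potentials in this paper are real. For each $\phi\in L^2(\Sp^1)$, the equation $(P_V-1)u=0$ has exactly one solution of the form
\begin{equation}\label{asym}
u(\lambda\omega)=\lambda^{-1/2}\big(e^{-i\lambda/h}u_{in}(\omega)-ie^{i\lambda/h}u_{out}(-\omega)+o_{L^2(\Sp^1)}(1)\big),\qquad\lambda\to+\infty,
\end{equation}
with $u_{in}=\phi$. The \emph{scattering matrix} is the unitary operator $S_h(V):u_{in}\mapsto u_{out}$. We have $S_h(0)=\Id$, and $S_h(V)-\Id$ is trace class.

Set $J\phi(\omega):=i\overline{\phi(-\omega)}$. The function $\bar u$ has incoming data $Ju_{out}$ and outgoing data $Ju_{in}$. Hence $U=S_h(V)$ is \emph{reciprocal}, by which we mean that $JUJ=U^{-1}$.

The eigenvalues $e^{i\beta_{h,k}}$ of $S_h(V)$ define the \emph{phase shifts} $\beta_{h,k}$. Their distribution is described by
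\[
\langle\mu_h,f\rangle:=2\pi h\sum_k f(e^{i\beta_{h,k}}),\qquad f\in C^0(\Sp^1),\quad 1\notin\supp f.
\]
We ask how much of $S_h(V)$, and of $\mu_h$, is dictated by classical scattering as $h\to0$.

\paragraph{The scattering map}
Consider the trajectories of $|\xi|^2+V(x)$ of energy $1$. A trajectory coming from infinity is labelled by its direction and impact parameter $(\omega,\eta)\in T^*\Sp^1$. If it escapes again, we write $\kappa(\omega,\eta)$ for its final direction and impact parameter. Fix a compact set $X_0\supset\supp V$. The \emph{interaction region} $\mathcal I\subset T^*\Sp^1$ consists of the labels of the trajectories which meet $X_0$.

\paragraph{The assumptions from \cite{GHZ} and \cite{Ing}}
Consider the following two conditions.

\begin{hyp}\label{Trap}
Almost every trajectory coming from infinity escapes to infinity.
\end{hyp}
\begin{hyp}[Diversion]\label{Div}
The periodic points of $\kappa$ in $\mathcal I$ have measure zero.
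\end{hyp}

Gell-Redman, Hassell and Zelditch \cite{GHZ} proved that if the energy $1$ is non-trapping and Hypothesis \ref{Div} holds, then
\begin{equation}\label{equi}
\lim_{h\to0}\langle\mu_h,f\rangle=\frac{\Vol(\mathcal I)}{2\pi}\int_0^{2\pi}f(e^{i\theta})\,d\theta .
\end{equation}
Theorem 1 of \cite{Ing} asserts (\ref{equi}) under Hypotheses \ref{Trap} and \ref{Div} alone. Its proof uses Alexandrova's theorem that $S_h(V)$ is a Fourier integral operator quantizing $\kappa$ near non-trapped rays. That theorem assumes a polynomial bound on the cut-off resolvent \cite[Assumption 1]{Alex}, and this assumption is omitted in \cite[\S 3.3]{Ing}.

One might expect the omission to be harmless. A resonance should move only one phase shift, and only when the energy lies in a tiny window. To upset (\ref{equi}), a fixed potential would need about $1/h$ resonances tuned to the energy $1$ simultaneously, for infinitely many $h$. We show that this can happen, and that the resonances can then produce any scattering matrix.

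\paragraph{Statement of the results}
For $R,K>0$, let $\mathcal U_h(R,K)$ be the set of reciprocal unitary operators $U$ on $L^2(\Sp^1)$ such that $U-\Id$ is compact and
\[
\|(U-\Id)\mathbf 1_{|hD_\omega|>R}\|\le e^{-3K/h}.
\]
This set contains every reciprocal unitary operator which fixes the Fourier modes of order $|m|>R/h$.

\begin{theorem}\label{main}
Let $V_0\in C_c^\infty(\R^2)$, let $\mathcal O\subset\R^2$ be a non-empty open set, and let $R,K>0$. Let $(U_h)$ be any family such that $U_h\in\mathcal U_h(R,K)$ for small $h$. Then there exist a potential $V$, independent of $h$, with
\[
V-V_0\in C_c^\infty(\mathcal O),\qquad V\le\max(V_0,1/2),
\]
and a sequence $h_j\to0$, such that
\[
\|S_{h_j}(V)-U_{h_j}\|_{L^2\to L^2}\le e^{-K/h_j}.
\]
Given countably many such families, one potential $V$ serves for all of them, each along its own sequence.
\end{theorem}

No regularity of $U_h$ in $h$ is required. Two cases are worth noting. If $\mathcal O\subset\{V_0>1\}$, no trajectory coming from infinity reaches $\mathcal O$, so $V$ and $V_0$ have the same scattering map. If instead $V_0<1$ everywhere, then $1-V$ is a smooth positive coefficient for the Helmholtz equation at frequency $1/h$, and $S_h(V)$ is also the scattering matrix of the metric $(1-V)|dx|^2$.

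\begin{corollary}\label{cloak}
Let $V_0,V_2\in C_c^\infty(\R^2)$, let $\mathcal O$ be a non-empty open set, and let $K>0$. There exist $V\le\max(V_0,1/2)$ with $V-V_0\in C_c^\infty(\mathcal O)$, and $h_j\to0$, such that the integral kernel of $S_{h_j}(V)-S_{h_j}(V_2)$ is bounded by $e^{-K/h_j}$ on $\Sp^1\times\Sp^1$.
\end{corollary}

Thus a small passive inclusion, placed anywhere, makes $V_0$ look like $V_2$ from all directions at infinitely many frequencies. For $V_2=0$ it is a cloak. The error cannot be zero unless $V=V_2$, since $S_h(V)$ determines $V$ for each $h$ \cite{Buk}.

\begin{theorem}\label{phases}
For every $R>0$ there is a smooth potential $V$, supported in the closed unit disc $X_0$, with the following properties.

(i) Every trajectory coming from infinity escapes, $\kappa$ is the scattering map of a radial potential, and Hypothesis \ref{Div} holds. Moreover $\Vol(\mathcal I)=4\pi$.

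(ii) For every positive measure $\nu$ on $\Sp^1$ of mass at most $4\pi R$, there is a sequence $h_j\to0$ such that $\langle\mu_{h_j},f\rangle\to\int f\,d\nu$ for all continuous $f$ with $1\notin\supp f$.
\end{theorem}

In particular, \cite[Theorem 1]{Ing} is false as stated.

\begin{remark}
The proof prescribes the individual eigenvalues. Given any list of $2\lfloor R/h\rfloor+1$ points of $\Sp^1$ for each $h$, it gives a potential satisfying (i) whose scattering matrix reproduces these lists along a sequence, with error $O(h^{-1}e^{-K/h})$. This is far below the mean spacing, so any local statistics can be obtained with an integrable scattering map.
\end{remark}

\begin{remark}
Our method is two-dimensional. In dimension $d$ the scattering matrix has about $h^{-2(d-1)}$ significant entries, while a potential has about $h^{-d}$ degrees of freedom at the scale of the wavelength. We do not know whether (\ref{equi}) can fail under Hypotheses \ref{Trap} and \ref{Div} when $d\ge3$.
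\end{remark}

The inclusion is a truncated Maxwell fish-eye, that is, most of a round sphere. For suitable $h$ it carries about $1/h$ quasimodes of energy $1$. A perturbation of size $O(h^\infty)$ turns them into exact solutions which radiate prescribed, exponentially small fields (section \ref{device}). A Runge approximation argument shows which fields to prescribe (section \ref{end}).

The main difficulty is to do this for infinitely many $h$. The perturbation made for $h_j$ is huge on the scale of $h_{j+1}$, and would normally destroy the quasimodes. We therefore support it in a cloud of tiny discs, which most closed orbits miss.

\paragraph{Relation to other works}
Semiclassical equidistribution was first proved for central potentials \cite{DGHH}. The statistics of the phase shifts are expected to reflect the dynamics of $\kappa$: see \cite{BS} for the chaotic case and \cite{ZZ} for an integrable one. At non-trapping energies, $\kappa$ can be recovered from the semiclassical scattering matrix \cite{Nic}.

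At trapping energies, the classical description of the scattering amplitude is known when resonances stay polynomially far from the real axis \cite{Mic,Alex}, and the resolvent is polynomially bounded for most frequencies \cite{LSW}. Nakamura and Pushnitski \cite{NP} describe how eigenvalues of the scattering matrix turn around the circle as the energy crosses a shape resonance.

Approximate cloaking by potentials at a fixed frequency was obtained in \cite{GKLU}, with a sequence of increasingly singular potentials. Cloaking from outside by active sources was introduced in \cite{GMO}. Here the medium is passive, smooth and fixed, and the frequency tends to infinity.

Several ingredients of the proof come from elsewhere. Fixed point arguments and weakly coupled trapped modes were used to cancel finitely many scattering coefficients at a fixed frequency in \cite{BCN,CN}. The qualitative form of Lemma \ref{products} is the transversality property of the round sphere studied by Colin de Verdi\`ere \cite{CdV}. Lemma \ref{average} is a form of spectral averaging \cite{CH}. The duality between unique continuation and Runge approximation is classical; see \cite{GRZ} for the Helmholtz equation.

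\section{Classical dynamics}\label{classical}
Fix $V_0,\mathcal O,R,K$ as in Theorem \ref{main}, and set $L:=10^{20}$. We use polar coordinates $(r,\theta)$ centred at a point of $\mathcal O$. A dilation multiplies $h$, $R$ and $K$ by the same constant, so we may assume that $\{r\le101L\}\subset\mathcal O$. Multiplying $V_0$ by a cut-off with values in $[0,1]$, we obtain a potential $V_1$ such that
\[
V_1-V_0\in C_c^\infty(\mathcal O),\qquad V_1=0\text{ on }\{r\le100L\}.
\]

We identify $\R^2\cup\{\infty\}$ with the unit sphere $\Sp^2\subset\R^3$ through the metric $4(1+r^2)^{-2}|dx|^2$. The parallel of coordinate $r$ has radius $s:=2r/(1+r^2)$. Set
\[
\mathcal B:=\{1/2<r<2\},\qquad\Omega:=\{L<r<2L\}.
\]
Fix smooth radial functions $\zeta,\chi$ with values in $[0,1]$. We take $\zeta=1$ for $r\le20$ and $\zeta=0$ for $r\ge21$. We take $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ for $5L/4\le r\le7L/4$. Let $\varepsilon_0>0$ be a small absolute constant, and let $A\ge10^3L$ be a constant which will be chosen in section \ref{end}.

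\begin{definition}
A pair $(w,\tau)\in C^\infty(\Sp^2;\R)\times[0,1/2)$ is \emph{admissible} if $\|w\|_{C^2}<\varepsilon_0$ and $\supp w$ is covered by finitely many closed spherical discs contained in $\mathcal B$, whose radii add up to less than $\varepsilon_0$. We then set
\[
V_{w,\tau}:=V_1+\zeta\cdot\Big(1-\frac{4A^2(1+w)}{(1+r^2)^2}\Big)+\tau\chi^2.
\]
\end{definition}

Note that $V_{w,\tau}\le\max(V_0,1/2)$. On $\{r\le3L\}$, the equation $(P_{V_{w,\tau}}-1)u=0$ is equivalent to $\cP u=0$, where
\[
\cP:=-\hbar^2\Delta_{\Sp^2}-b,\qquad\hbar:=\frac hA,\qquad b:=\frac{(1+r^2)^2}{4A^2}(1-V_{w,\tau}).
\]
We multiply $b$ by a radial cut-off with values in $[0,1]$, equal to $1$ for $r\le3L$ and to $0$ for $r\ge4L$. Then $\cP$ is an operator on the whole sphere. The function $b$ is radial for $r\ge2$, and
\begin{equation}\label{b}
b=1+w\ \text{ for } r\le20,\qquad 0\le s^2b\le1/100\ \text{ for } r\ge20 .
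\end{equation}
By a \emph{ray} we mean a trajectory of $\frac12(|\xi|^2-b)$ on its zero level in $T^*\Sp^2$. We give the space of oriented great circles its rotation invariant probability measure $d\gamma$.

\begin{lemma}\label{rays}
If $\varepsilon_0$ is small enough, the following hold for every admissible pair.

(i) There is a compact set $\mathcal K$ of oriented great circles, invariant under reversal and of measure at least $1/10$, whose union $\mathcal N$ lies in $\mathcal B\setminus\supp w$.

(ii) Let $\gamma\in\mathcal K$. Every ray through a point of $\{r\le3\}\setminus\gamma$ reaches $\gamma$, in positive or negative time, without leaving $\{r<4\}$, and crosses it transversally.
\end{lemma}
\begin{proof}
Since $s=4/5$ on $\partial\mathcal B$, the great circles contained in $\mathcal B$ form an open set of measure $1/5$. Those which meet a given closed disc form a closed set, of measure at most its radius. This gives (i).

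The cap $\{r>3\}$ has radius $\arcsin(3/5)$, and $2\pi-2\arcsin(3/5)>9/2$. So when $w=0$, a ray with $x(0)\in\{r\le3\}$ stays in this set during a time interval of length $9/2$ containing $0$. For small $\varepsilon_0$, it stays in $\{r<4\}$ during such an interval. There it satisfies $\ddot x=-bx+\frac12\nabla w$ in $\R^3$.

Let $e$ be a unit normal to the plane of $\gamma$, and $z:=e\cdot x$. As $\nabla w$ vanishes on $\gamma$, we have $|\nabla w|\le C\varepsilon_0|z|$. Hence $\ddot z=-cz$ for a bounded function $c\ge1/2$. Since $\pi\sqrt2<9/2$, Sturm's comparison theorem gives a zero of $z$ in the interval. It is simple because $z(0)\ne0$.
\end{proof}

We also record the example which will be used for Theorem \ref{phases}.

\begin{lemma}\label{example}
The potential $V_{rad}(x):=2\exp\big(-|x|^2/(1-|x|^2)\big)\mathbf 1_{|x|<1}$ has property (i) of Theorem \ref{phases}.
\end{lemma}
\begin{proof}
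The function $Q(\lambda):=\lambda^2(1-V_{rad}(\lambda))$ has a positive derivative at every $\lambda>0$ where $Q(\lambda)\ge0$. So every incoming trajectory has one simple turning point $\lambda_\eta$ and escapes, and $\mathcal I=\{|\eta|\le1\}$. The map $\kappa$ preserves the angular momentum $\eta$ and rotates $\omega$ by $\pm\Sigma(|\eta|)$, where
\[
\Sigma(\eta)=\pi-2\int_{\lambda_\eta}^\infty\frac{\eta\,d\lambda}{\lambda\sqrt{Q(\lambda)-\eta^2}}.
\]
For $0<\eta<1$, the function $Q$ is analytic near $\lambda_\eta<1$. Hence $\Sigma$ is analytic on $(0,1)$. It tends to $\pi$ at $0$ and to $0$ at $1$, so $\Sigma(\eta)\in\pi\mathbb Q$ for only countably many $\eta\in(0,1)$.
\end{proof}

\section{Tools from scattering theory and semiclassical analysis}
\subsection{The Poisson operator and the resolvent}
We refer to \cite{DZ} for the basic facts of scattering theory. Let $E_V\phi$ be the solution of $(P_V-1)u=0$ with $u_{in}=\phi$, and let $G_V:=(P_V-1-i0)^{-1}$.

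The \emph{flux} of two solutions through a circle is $\Fl(u,v):=\oint(u\,\partial_\nu v-v\,\partial_\nu u)$. It is unchanged when the circle moves through a region where both solve the same equation. A space of solutions is \emph{isotropic} if $\Fl$ vanishes on it. Through a large circle, (\ref{asym}) gives
\begin{equation}\label{flux}
\Fl(u,\bar v)=\frac{2i}h\big(\langle u_{in},v_{in}\rangle-\langle u_{out},v_{out}\rangle\big).
\end{equation}
Suppose that $u$ has the form (\ref{asym}) and that $f=(P_V-1)u$ is compactly supported. Then $u=E_Vu_{in}+G_Vf$, and Green's formula together with (\ref{flux}) gives
\begin{equation}\label{green}
u_{out}-S_h(V)u_{in}=\frac i{2h}S_h(V)E_V^*f,\qquad\Imm\langle G_Vf,f\rangle=\frac1{4h}\|E_V^*f\|^2 .
\end{equation}
For the zero potential, $E_0$ maps $e^{im\omega}$ to a unimodular multiple of $(2\pi/h)^{1/2}J_m(|x|/h)e^{im\arg x}$, where $J_m$ is the Bessel function.

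We use two known estimates. Fix $V$, and discs $D\Subset B\Subset B'$. First, by \cite{Burq} (see also \cite{Sha}), there is $C$ such that for small $h$,
\begin{equation}\label{burq}
\|\mathbf 1_BG_V\mathbf 1_B\|\le e^{C/h},\qquad\|\mathbf 1_BE_V\|\le e^{C/h}.
\end{equation}
The second bound follows from the first, since $E_V=E_0-G_VVE_0$.

Second, there are $C$ and $\vartheta\in(0,1)$ such that solutions of $(P_V-1)u=0$ in $B'$ satisfy
\begin{equation}\label{three}
\|u\|_{L^2(B)}\le e^{C/h}\|u\|_{L^2(D)}^\vartheta\|u\|_{L^2(B')}^{1-\vartheta}.
\end{equation}
Indeed, for a large constant $k$, the function $u(x)e^{(iy_1+ky_2)/h}$ is annihilated by the elliptic operator $\Delta_x+(V-1+k^2)\partial_{y_1}^2+\partial_{y_2}^2$, which does not depend on $h$. For such an operator, the same interpolation inequality holds with a fixed constant \cite[\S5]{ARRV}.

The next lemma replaces (\ref{burq}) when we need a constant independent of the potential.

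\begin{lemma}\label{average}
There is $C$, depending only on $\Omega$, with the following property. For all $V\in C_c^\infty(\R^2)$ and $h,\delta\in(0,1)$, there exists $\sigma\in[0,\delta]$ such that
\[
\|E_{V+\sigma\chi^2}^*(\chi g)\|\le C\delta^{-1/2}\|g\|_{H^2}\qquad\text{for all }g\in H_0^2(\Omega).
\]
\end{lemma}
\begin{proof}
The operator $T:=\chi G_V\chi$ is compact, and $\Imm T\ge0$. For real $\sigma$, the resolvent identity shows that $1+\sigma T$ is invertible and that $\chi G_{V+\sigma\chi^2}\chi=T(1+\sigma T)^{-1}$.

If $\Imm\sigma<0$ and $(1+\sigma T)y=g$, then $\Imm\langle Ty,g\rangle\ge|\Imm\sigma|\,\|Ty\|^2$. Hence $1+\sigma T$ is again invertible. The function $F(\sigma):=\langle T(1+\sigma T)^{-1}g,g\rangle$ is therefore holomorphic near the closed lower half-plane, where it satisfies $0\le\Imm F\le\|g\|^2/|\Imm\sigma|$. The Poisson representation of $\Imm F$ gives $\int_\R\Imm F\le\pi\|g\|^2$. By (\ref{green}), this means that
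\[
\int_\R\|E_{V+\sigma\chi^2}^*(\chi g)\|^2\,d\sigma\le4\pi h\|g\|_{L^2}^2.
\]
Sum over an orthonormal basis of $H_0^2(\Omega)$. The right-hand side is summable, because in dimension two the embedding $H^2_0(\Omega)\subset L^2(\Omega)$ is Hilbert--Schmidt. So the squared norm of the operator in the statement has a bounded integral in $\sigma$, and the lemma follows.
\end{proof}

\subsection{Radial equations}
Write $u=\sum_mu_m(r)e^{im\theta}$, and let $\Pi_N$ be the projection on the modes $|m|\le N$. Primes on $u_m$ denote derivatives in $\log r$. Where the potential is radial, the equation reads
\begin{equation}\label{ode}
u_m''=(m^2-q)u_m,
\end{equation}
with $q=r^2(1-V)/h^2$ in the plane, and $q=s^2b/\hbar^2$ on the sphere.

\begin{lemma}\label{radial}
Let $u_m$ solve (\ref{ode}), with $q\ge0$.

(i) If $\mu\ge\max(|m|,\sqrt q)$ on $[r_1,r_2]$, then $(\mu^2|u_m|^2+|u_m'|^2)^{1/2}$ varies by a factor at most $(r_2/r_1)^\mu$ on this interval.

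(ii) If $q\le3m^2/4$ for $r\le r_0$ and $u_m$ is bounded as $r\to0$, then for $r\le r_0$,
\[
|u_m(r)|\le(r/r_0)^{|m|/2}|u_m(r_0)|,\qquad|u_m'(r)|\le|m|\,|u_m(r)|.
\]
The symmetric statement holds for solutions bounded as $r\to\infty$.
\end{lemma}
\begin{proof}
Part (i) is Gronwall's inequality. In (ii), comparison with constant coefficients shows that a non-zero bounded solution has its logarithmic derivative in $[|m|/2,|m|]$.
\end{proof}

\subsection{Spherical harmonics}
From now on $\hbar$ takes the values $(n(n+1))^{-1/2}$, $n\in\mathbb N$, and \emph{negligible} means $O(\hbar^\infty)$. For wave front sets and propagation of singularities we refer to \cite{Zw} and \cite[Appendix E]{DZ}. Let $H_n$ be the space of spherical harmonics of degree $n$, which is the kernel of $-\hbar^2\Delta_{\Sp^2}-1$. Set
\[
N:=\lfloor n/100\rfloor,\qquad M:=2N+1.
\]

\begin{lemma}\label{quasi}
For large $n$, there are real orthonormal functions $q_1,\dots,q_M\in H_n$ which are microlocalized, uniformly in the index, on the unit covectors tangent to the circles of $\mathcal K$.
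\end{lemma}
\begin{proof}
Let $e_\gamma\in H_n$ be the normalized highest weight harmonic which concentrates on the oriented great circle $\gamma$. By Schur's lemma, $(2n+1)\int\langle\cdot,e_\gamma\rangle e_\gamma\,d\gamma$ is the identity of $H_n$. Let $T$ be the same integral taken over $\mathcal K$.

Then $0\le T\le1$, and $T$ has trace at least $(2n+1)/10$. So at least $(2n+1)/20\ge M$ of its eigenvalues are $\ge1/20$. As $\mathcal K$ is invariant under reversal, $T$ is real and the eigenvectors may be chosen real. Each of these eigenvectors is a superposition of the $e_\gamma$, $\gamma\in\mathcal K$, with coefficients $O(n)$.
\end{proof}

\begin{lemma}\label{products}
There is $C$, independent of $n$, such that every symmetric $\Phi\in H_n\otimes H_n$ satisfies $\|\Phi\|_{L^2(\Sp^2\times\Sp^2)}\le C\|\Phi(x,x)\|_{L^2(\Sp^2)}$.
\end{lemma}
\begin{proof}
Let $T$ be the restriction to the diagonal, acting on symmetric tensors. Then $TT^*$ has kernel $\big(\frac{2n+1}{4\pi}p_n(x\cdot y)\big)^2$, where $p_n$ is the Legendre polynomial. Set $c_k:=4^{-k}\binom{2k}k$. By the Funk--Hecke formula and Adams' formula \cite{Adams}, the eigenvalue of $TT^*$ on $H_{2j}$, for $0\le j\le n$, is
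\[
\frac{(2n+1)^2}{8\pi}\int_{-1}^1p_n^2\,p_{2j}=\frac{(2n+1)^2}{4\pi}\,\frac{c_j^2\,c_{n-j}}{(2n+2j+1)\,c_{n+j}}.
\]
This is bounded below by a positive constant, since $c_k$ is decreasing and $c_j^2\ge1/(4j+1)$. Finally, $\sum_{j=0}^n\dim H_{2j}=(n+1)(2n+1)$ is the dimension of the space of symmetric tensors. So we have bounded all the singular values of $T$ from below.
\end{proof}

\subsection{Restriction to the diagonal}
We also need a local counterpart of Lemma \ref{products}, valid for rays which cross transversally.

\begin{lemma}\label{diagonal}
Let $\Phi(x,y)$ be a symmetric, polynomially bounded and compactly microlocalized family on $\Sp^2\times\Sp^2$, and let $x_0\in\mathcal B$. Suppose that $\cP_x\Phi$ is negligible in $C^\infty$ near $(x_0,x_0)$, and that $\Phi(x,x)$ is negligible near $x_0$. If $\xi_1,\xi_2$ are linearly independent, then $(x_0,\xi_1;x_0,\xi_2)\notin WF_\hbar(\Phi)$.
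\end{lemma}
\begin{proof}
By symmetry $\cP_y\Phi$ is negligible as well. By ellipticity we may assume that $|\xi_1|^2=|\xi_2|^2=b(x_0)$. In a chart set $z:=(x+y)/2$ and $z':=x-y$, with dual variables $k,k'$. Our point becomes
\[
z=x_0,\qquad z'=0,\qquad k=k_0:=\xi_1+\xi_2\ne0,\qquad k'=k_0':=(\xi_1-\xi_2)/2\ne0.
\]

Let $\ell_1,\ell_2$ be the principal symbols of $\cP_x,\cP_y$. Since $\xi_1,\xi_2$ are independent, $\partial_{k'}(\ell_1,\ell_2)$ is invertible at this point. Nearby, $\{\ell_1=\ell_2=0\}$ is thus a graph $k'=\beta(z,z',k)$. By Taylor's formula, every symbol is congruent modulo $\ell_1,\ell_2$ to a function of $(z,z',k)$. Apply this to $k_j'$, and then to the successive remainders in the symbolic calculus. We obtain operators $B_j(z,z',\hbar D_z)$, with real principal symbols $\beta_j$, such that $\hbar D_{z_j'}-B_j$ lies microlocally in the left ideal generated by $\cP_x$ and $\cP_y$. Hence, microlocally near our point,
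\begin{equation}\label{evol}
(\hbar D_{z_j'}-B_j)\Phi=O(\hbar^\infty),\qquad j=1,2.
\end{equation}

Two distinct circles meet in at most two points. So over $(z,z',k)=(x_0,0,k_0)$, the set $\{\ell_1=\ell_2=0\}$ consists only of $k'=\pm k_0'$. Cut $\Phi$ off symmetrically near $(x_0,x_0)$. Take $a\in C_c^\infty$ equal to $1$ near $k_0'$ and to $0$ near $-k_0'$, and set $\Phi_\pm:=a(\pm\hbar D_{z'})\Phi$.

For small $z'$, and microlocally in $(z,k)$ near $(x_0,k_0)$, we then have $\Phi=\Phi_++\Phi_-+O(\hbar^\infty)$, and $\Phi_+$ satisfies (\ref{evol}). By symmetry $\Phi_-(z,z')=\Phi_+(z,-z')$. Therefore $2\Phi_+|_{z'=0}$ agrees microlocally with $\Phi|_{z'=0}$, which is negligible. Now apply microlocal uniqueness in the Cauchy problem to (\ref{evol}), first in $z_1'$ on $\{z_2'=0\}$ and then in $z_2'$. It shows that $\Phi_+$ is negligible microlocally near $(x_0,k_0)$, for all small $z'$.
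\end{proof}

\section{Prescribing the Cauchy data}\label{device}
Fix an admissible pair $(w,\tau)$. In this section, constants may depend on this pair and on $A$. Let $\mathcal S_N$ be the space of solutions of $\cP u=0$ on $\{2<r<3L\}$ such that $u=\Pi_Nu$. It has dimension $2M$, and we give it the norm
\[
\|u\|_{\mathcal S}^2:=\sum_m\big(|u_m(2L)|^2+|u_m'(2L)|^2\big).
\]
The following proposition is the heart of the paper. It says that a negligible perturbation makes the fish-eye impose any real self-adjoint boundary condition on the modes $|m|\le N$.

\begin{proposition}\label{inner}
For all large $n$, the following holds. Let $\mathcal Z\subset\mathcal S_N$ be an isotropic subspace, invariant under complex conjugation. Then there exist $W\in C^\infty(\Sp^2;\R)$ and a linear map $u\mapsto\tilde u$ on $\mathcal Z$ such that
\[
(\cP-W)\tilde u=0\ \text{ on }\{r<3L\},\qquad\|\tilde u-u\|_{L^2(\Omega)}\le e^{-n}\|u\|_{\mathcal S}.
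\]
The function $W$ is negligible in $C^\infty$, uniformly in $\mathcal Z$. It is supported in finitely many closed discs contained in $\mathcal B$, whose radii add up to $O(\hbar)$.
\end{proposition}

\paragraph{The linearized problem}
Let $\chi_1$ be a smooth radial function, equal to $0$ for $r\le5/2$ and to $1$ for $r\ge3$. With $q_a$ as in Lemma \ref{quasi}, set $\tilde q_a:=(1-\chi_1)q_a$. Since $\mathcal N\subset\mathcal B\setminus\supp w$, both $\tilde q_a-q_a$ and $\cP\tilde q_a$ are negligible.

Fix a compact neighbourhood $\mathcal N'\subset\mathcal B$ of $\mathcal N$, and a maximal $\hbar^2$-separated subset $\{x_k\}$ of $\mathcal N'$. Let $\beta_k\ge0$ be a bump function of integral $1$, supported in the disc of centre $x_k$ and radius $\hbar^5$, with polynomially bounded derivatives. There are $O(\hbar^{-4})$ such discs, so their radii add up to $O(\hbar)$. Let $\mathcal W$ be the real span of the $\beta_k$, with the Euclidean norm of the coefficients.

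Write $\Pi:=\Pi_{n/4}$, and define
\[
Y:=\{f\in L^2(\Sp^2;\R);\ \Pi f=0\text{ on }\{r>4\}\},\qquad X:=Y\cap H^2(\Sp^2).
\]
The operator $\cP$ maps $X$ to $Y$, because $b$ is radial for $r\ge2$. Let $\mathfrak{so}(M)$ be the space of real antisymmetric matrices, and consider
\[
\mathcal L:X^M\times\mathcal W\times\mathfrak{so}(M)\to Y^M,\qquad\mathcal L(\rho,W,\alpha)_a:=\cP\rho_a-W\tilde q_a-\sum_c\alpha_{ac}\tilde q_c.
\]

\begin{lemma}\label{onto}
There is $C$ such that, for large $n$, $\mathcal L$ has a right inverse of norm at most $\hbar^{-C}$.
\end{lemma}
\begin{proof}
Suppose not. Then, along a sequence of values of $n$, there are unit vectors $v=(v_a)\in Y^M$ such that $\mathcal L^*v$ is negligible. This means that, uniformly in the indices,
\begin{align}
\langle v_a,\cP\rho\rangle&=O(\hbar^\infty)\|\rho\|_{H^2}\qquad\text{for }\rho\in X,\label{d1}\\
\int\beta_k\sum_aq_av_a&=O(\hbar^\infty),\label{d2}\\
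\langle v_a,q_c\rangle-\langle v_c,q_a\rangle&=O(\hbar^\infty).\label{d3}
\end{align}
We will show that $v$ is negligible, which is a contradiction.

\emph{Step 1: the sum of products.} By (\ref{d1}), $\cP v_a$ is negligible in $H^{-2}_{loc}(\{r<4\})$. Take a real $\psi\in C_c^\infty((-4,4))$ equal to $1$ on $[0,2]$, and set $\hat v_a:=\psi(-\hbar^2\Delta_{\Sp^2})v_a$. By ellipticity, $v_a-\hat v_a$ is negligible in $L^2_{loc}(\{r<4\})$, and $\cP\hat v_a$ is negligible in $C^\infty(\{r<4\})$.

The function $F:=\sum_aq_a\hat v_a$ is a spherical polynomial of degree at most $3n+1$. By Bernstein's inequality, $\|\nabla F\|_\infty\le(3n+1)\|F\|_\infty$. Moreover $F$ is negligible outside $\mathcal N'$. So (\ref{d2}) gives
\[
\|F\|_\infty\le O(\hbar^\infty)+2\hbar^2(3n+1)\|F\|_\infty,
\]
and $F$ is negligible.

\emph{Step 2: the region $\{r\le3\}\setminus\mathcal N$.} Consider
\[
\Phi(x,y):=\sum_a\big(\hat v_a(x)q_a(y)+q_a(x)\hat v_a(y)\big).
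\]
Both $\cP_x\Phi$ and $\cP_y\Phi$ are locally negligible in $\{r<4\}^2$, and $\Phi(x,x)=2F(x)$.

Suppose that $(x,\xi_1;y,\xi_2)\in WF_\hbar(\Phi)$ with $x\in\{r\le3\}\setminus\mathcal N$. The $q_a$ are negligible near $x$. By Lemma \ref{quasi}, $(y,\xi_2)$ is therefore a unit covector tangent to some $\gamma\in\mathcal K$. By ellipticity, $(x,\xi_1)$ lies on a ray. By Lemma \ref{rays}, this ray crosses $\gamma$ transversally at a point $x_0$ before leaving $\{r<4\}$. Propagate along this ray in the first variable, and along $\gamma$ in the second. We obtain a point of $WF_\hbar(\Phi)$ over $(x_0,x_0)$ whose two covectors are independent, which contradicts Lemma \ref{diagonal}.

So $\Phi$ is negligible near $\{x\}\times\Sp^2$. Pairing with $q_a(y)$ shows that $\hat v_a$ is negligible near $x$. In particular,
\begin{equation}\label{collar}
v_a\text{ is negligible in }L^2\text{ near }\supp w\cup\{2\le r\le3\}.
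\end{equation}

\emph{Step 3: the region $\{r\ge3\}$.} We treat the low and high modes separately. Let $f:=\mathbf 1_{r\ge3}\Pi v_a$, which is supported in $\{3\le r\le4\}$. Solve $\cP\rho=f$ on $\{r\ge2\}$ mode by mode, with $\rho=0$ for $r\ge4$. For $2\le r\le4$ and $|m|\le n/4$ we have
\[
s^2-\hbar^2m^2\ge(8/17)^2-1/16>0.
\]
Gronwall's inequality for $(s^2-\hbar^2m^2)|\rho_m|^2+|\hbar\rho_m'|^2$ then shows that $\rho$ is polynomially bounded in $H^2$. As $\chi_1\rho\in X$, (\ref{d1}) and (\ref{collar}) give
\[
\|f\|^2=\langle v_a,\cP(\chi_1\rho)\rangle-\langle v_a,[\cP,\chi_1]\rho\rangle=O(\hbar^\infty).
\]

Now let $g:=(1-\Pi)v_a$. The space $X$ imposes no condition on the high modes. So, by (\ref{d1}), $\cP g$ is negligible in $H^{-2}_{loc}(\{r>2\})$, including at the pole $r=\infty$. Over this set, $g$ is thus microlocalized in
\[
\{|\xi|^2=b\}\cap\{|\xi_\theta|\ge1/4\}.
\]
At such points $s^2b\ge\xi_\theta^2\ge1/16$, so $r<20$ by (\ref{b}). Since $\xi_\theta$ is conserved, a ray starting from such a point in $\{r\ge3\}$ follows a great circle until it enters $\{2<r<3\}$. There $g$ is negligible by (\ref{collar}). By propagation, $g$ is negligible in $L^2(\{r\ge3\})$.

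\emph{Step 4: conclusion.} We now know that $v_a$ is negligible on $\supp w\cup\{r\ge2\}$. Hence $(-\hbar^2\Delta_{\Sp^2}-1)v_a$ is negligible in $H^{-2}(\Sp^2)$. The non-zero eigenvalues of this operator have modulus at least $\hbar$. So, after a negligible change, we may assume that $\hat v_a=v_a\in H_n$.

By Step 1 and Lemma \ref{products}, $\Phi$ is negligible. Pairing with $q_c(y)$ gives
\begin{equation}\label{pair}
v_c+\sum_a\langle v_a,q_c\rangle q_a=O(\hbar^\infty).
\end{equation}
Pairing once more gives $\langle v_c,q_a\rangle+\langle v_a,q_c\rangle=O(\hbar^\infty)$. By (\ref{d3}), all the products $\langle v_a,q_c\rangle$ are negligible. By (\ref{pair}), so is $v$.
\end{proof}

\paragraph{The nonlinear problem}
\begin{proof}[Proof of Proposition \ref{inner}]
The flux is a symplectic form on the real elements of $\mathcal S_N$. Enlarging $\mathcal Z$, we may therefore assume that it has a real orthonormal basis $u_1,\dots,u_M$.

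Let $f_a:=[\cP,\chi_1]u_a$, which is supported in $\{5/2\le r\le3\}$. Apply Lemma \ref{radial}(i) with $\mu=N$ on $[21,2L]$, which is allowed because $A\ge10^3L$, and with $\mu=n+1$ on $[2,21]$. For large $n$ this gives $\|f_a\|\le11^nL^N$. Set
\[
\lambda:=(11e)^{-n}L^{-N},
\]
so that $\lambda f_a$ is negligible. We look for solutions of the form
\[
y_a:=\tilde q_a+\lambda\chi_1u_a+\rho_a,\qquad\rho_a\in X.
\]
The term $\lambda\chi_1u_a$ may be much smaller than the error $\cP\tilde q_a$ of the quasimode, so the equation has to be solved exactly. Consider the system
\begin{equation}\label{fix}
\mathcal L(\rho,W,\alpha)_a=-\cP\tilde q_a-\lambda f_a+W\rho_a,\qquad a=1,\dots,M.
\end{equation}
Its right-hand side belongs to $Y$. The first two terms are negligible, and the last is a bilinear map of polynomially bounded norm. By Lemma \ref{onto} and the contraction principle, (\ref{fix}) has a negligible solution $(\rho,W,\alpha)$ for large $n$, uniformly in $\mathcal Z$. In particular $W$ is negligible in $C^\infty$. On $\{r<3L\}$ we obtain
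\begin{equation}\label{alpha}
(\cP-W)y_a=\sum_c\alpha_{ac}\tilde q_c.
\end{equation}

Let us show that $\alpha=0$. On $\{r>4\}$, including the pole, we have $\cP\rho_a=0$ and $\Pi\rho_a=0$. So the flux of $\rho_a,\rho_c$ through $\{r=5\}$ vanishes. That of $\rho_a,u_c$ vanishes because they have no mode in common, and that of $u_a,u_c$ vanishes by isotropy. Hence $\Fl(y_a,y_c)=0$.

Set $\Gamma_{ac}:=\int\tilde q_ay_c$. By (\ref{alpha}) and Green's formula on $\{r<5\}$, the matrix $\alpha\Gamma$ is symmetric. Taking its antisymmetric part gives $\|\alpha\|\le\|\alpha\|\,\|\Gamma-\Id\|$. As $\Gamma-\Id$ is negligible, $\alpha=0$.

We may thus set $\tilde u_a:=\lambda^{-1}y_a$. On $\Omega$ we have $\tilde u_a-u_a=\lambda^{-1}\rho_a$. By (\ref{b}), Lemma \ref{radial}(ii) applies on $\{r\ge20\}$ to all the modes of $\rho_a$, since they satisfy $|m|>n/4$. So the map $u\mapsto\tilde u-u\in L^2(\Omega)$ has norm at most
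\[
C\sqrt M\,(11e)^nL^{n/100}(20/L)^{n/8}.
\]
For $L=10^{20}$ and large $n$, this is less than $e^{-n}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}
\paragraph{The exterior problem}
We first find solutions outside a disc which have the desired behaviour at infinity. This step involves only $V_1$, so its constants do not depend on $A$.

\begin{proposition}\label{outer}
There is $C_1$, depending only on $V_1,R,K$, such that the following holds for small $h$ and all $U\in\mathcal U_h(R,K)$. There exist a unitary operator $\tilde S$ with $\|\tilde S-U\|\le\frac12e^{-K/h}$, and solutions $u^\phi$ of $(P_{V_1}-1)u=0$ on $\{r>L\}$, linear in $\phi\in L^2(\Sp^1)$, such that:

(i) $u^\phi_{in}=\phi$ and $u^\phi_{out}=\tilde S\phi$;

(ii) $|u_m^\phi(2L)|+|(u_m^\phi)'(2L)|\le e^{C_1/h}3^{-|m|}\|\phi\|$ for all $m$;

(iii) for every $N'\ge C_1/h$, the functions $\Pi_{N'}u^\phi$, considered near $\{r=2L\}$, form an isotropic space which is invariant under conjugation.
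\end{proposition}
\begin{proof}
Write $S,E,G$ for $S_h(V_1),E_{V_1},G_{V_1}$. Set $D:=\{r<L\}$ and $\varepsilon:=e^{-3K/(2h)}$. Let $B$ be a disc centred at the origin, of radius at least $2R$, which contains $\overline D\cup\supp V_1$.

\emph{An observability estimate.} By (\ref{green}) for the zero potential,
\[
(S-\Id)\psi=-\frac i{2h}E_0^*V_1E\psi,\qquad E_0\psi=E\psi+G_0V_1E\psi.
\]
The asymptotics of Bessel functions in the oscillatory region give $\|\mathbf 1_{|hD_\omega|\le R}\psi\|\le C\|E_0\psi\|_{L^2(B)}$. Since $U\in\mathcal U_h(R,K)$, it follows that
\[
\|(U-S)\psi\|\le e^{C/h}\|E\psi\|_{L^2(B)}+\varepsilon^2\|\psi\|.
\]
By (\ref{three}), (\ref{burq}) and Young's inequality, the right-hand side is at most $e^{C/h}\|E\psi\|_{L^2(D)}+2\varepsilon^2\|\psi\|$, with a larger $C$.

Let $N_1:=C_0/h$ with $C_0\ge200L$. By Lemma \ref{radial}(ii) with $r_0=50L$, and (\ref{burq}), we have $\|(1-\Pi_{N_1})E\psi\|_{L^2(D)}\le e^{C/h}5^{-N_1}\|\psi\|$, with $C$ independent of $C_0$. Fixing $C_0$ large enough, we obtain
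\begin{equation}\label{obs}
\|(U-S)\psi\|\le e^{C/h}\|\Pi_{N_1}E\psi\|_{L^2(D)}+3\varepsilon^2\|\psi\|.
\end{equation}

\emph{Real structure.} The map $J_1:=JS$ is an antiunitary involution. Its fixed points form a real Hilbert space $\mathcal H$, and $E\psi$ is real for $\psi\in\mathcal H$. Consequently $E^*f\in\mathcal H$ for real $f$.

By reciprocity, $\Lambda:=S^{-1}U$ satisfies $J_1\Lambda J_1=\Lambda^{-1}$, so its eigenspaces are invariant under $J_1$. As $\Lambda-\Id$ is compact, $\Lambda$ has finitely many eigenvalues $z_a$ with $|z_a-1|>\varepsilon$, counted with multiplicity. Choose corresponding orthonormal eigenvectors $\phi_a\in\mathcal H$, and let $\mathcal H_0$ be their real span.

\emph{Duality.} For $y\in\mathcal H_0$ and $\psi\in\mathcal H$, (\ref{obs}) gives
\[
|\langle y,\psi\rangle|\le\varepsilon^{-1}\|y\|\,\|(\Lambda-\Id)\psi\|\le\|y\|\big(e^{C/h}\|\Pi_{N_1}E\psi\|_{L^2(D)}+3\varepsilon\|\psi\|\big).
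\]
View $\langle y,\psi\rangle$ as a linear form in the pair $(e^{C/h}\Pi_{N_1}E\psi|_D,3\varepsilon\psi)$, and apply Riesz's theorem. We obtain a linear map $f:\mathcal H_0\to\Pi_{N_1}L^2(D;\R)$, of norm at most $e^{C/h}$, such that $\Theta:=E^*\circ f$ satisfies $\|\Theta y-y\|\le C\varepsilon\|y\|$. Composing $f$ with $(\Theta^*\Theta)^{-1/2}$, we may assume that $\Theta:\mathcal H_0\to\mathcal H$ is an isometry.

Set $\tilde\phi_a:=\Theta\phi_a$ and
\[
\tilde\Lambda:=\Id+\sum_a(z_a-1)\langle\cdot,\tilde\phi_a\rangle\tilde\phi_a,\qquad\tilde S:=S\tilde\Lambda.
\]
Then $\tilde S$ is unitary, and $\|\tilde S-U\|\le C\varepsilon\le\frac12e^{-K/h}$. It is reciprocal because $J_1\tilde\Lambda J_1=\tilde\Lambda^{-1}$. Define
\[
u^\phi:=E\phi-2ih\,G\sum_a(z_a-1)\langle\phi,\tilde\phi_a\rangle f(\phi_a).
\]

Property (i) follows from (\ref{green}). By (\ref{burq}) and elliptic regularity, $u^\phi$ and its gradient are bounded by $e^{C/h}\|\phi\|$ on the circles $r=2L$ and $r=50L$. This gives (ii) for $|m|\le N_1$. The other modes have no source and are bounded at $r=0$, so (ii) follows for them from Lemma \ref{radial}(ii).

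By reciprocity, $\overline{u^\phi}$ and $u^{J\tilde S\phi}$ have the same incoming and outgoing data. They therefore agree on $\{r>L\}$, by Rellich's theorem and unique continuation. By (\ref{flux}) and the unitarity of $\tilde S$, the space of the $u^\phi$ is isotropic. The modes $|m|>N_1$ do not contribute to the flux, since the solutions of (\ref{ode}) which are bounded at $0$ are proportional. This proves (iii).
\end{proof}

\paragraph{One frequency}
\begin{proposition}\label{step}
If $A$ is large enough, depending only on $V_1,R,K$, the following holds. Let $(w,\tau)$ be admissible and let $k\in\mathbb N$. For all large $n$, with $h=A(n(n+1))^{-1/2}$, and all $U\in\mathcal U_h(R,K)$, there is an admissible pair $(w',\tau')$ such that
\[
\|V_{w',\tau'}-V_{w,\tau}\|_{C^k}\le h,\qquad\|S_h(V_{w',\tau'})-U\|<e^{-K/h}.
\]
\end{proposition}
\begin{proof}
In this proof $C$ is independent of $A$, $w$ and $\tau$. Only the threshold for $n$ depends on them. For large $n$ we have $N\ge A/(200h)$, and we require $A\ge200C_1$.

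Take $u^\phi$ from Proposition \ref{outer} and keep it on $\{r\ge2L\}$, where $V_{w,\tau}=V_1$. Continue each of its modes inwards, using (\ref{ode}) for the potential $V_{w,\tau}$. By Proposition \ref{outer}(ii), and Lemma \ref{radial}(i) with $\mu=\max(|m|,2L/h)$, the $m$-th mode is bounded on $\Omega$ by $e^{C/h}(3/4)^{|m|}\|\phi\|$. We thus get a solution of $(P_{V_{w,\tau}}-1)u=0$ on $\{r>L\}$, still denoted by $u^\phi$. With $\delta:=(3/4)^N$, it satisfies
\[
\|u^\phi\|_{L^2(\Omega)}\le e^{C/h}\|\phi\|,\qquad\|(1-\Pi_N)u^\phi\|_{L^2(\Omega)}\le e^{C/h}\delta\|\phi\|.
\]

By Proposition \ref{outer}(iii), we may apply Proposition \ref{inner} to the space of the $\Pi_Nu^\phi$. We get a function $W$, and solutions $\tilde u^\phi$ for the potential $V_{w+W,\tau}$ on $\{r<3L\}$, with
\[
\|\tilde u^\phi-u^\phi\|_{L^2(\Omega)}\le e^{C/h}\delta\|\phi\|.
\]

Let $\chi_2$ be a cut-off equal to $1$ for $r\le5L/4$ and to $0$ for $r\ge7L/4$, and set $u:=\chi_2\tilde u^\phi+(1-\chi_2)u^\phi$. Then $u_{in}=\phi$ and $u_{out}=\tilde S\phi$. For $0\le\sigma\le\delta$ we have
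\[
(P_{V_{w+W,\tau+\sigma}}-1)u=\chi g,\qquad g:=[-h^2\Delta,\chi_2](\tilde u^\phi-u^\phi)+\sigma\chi u.
\]
In $\Omega$, both $u^\phi$ and $\tilde u^\phi$ solve the equation with potential $\tau\chi^2$. So interior elliptic estimates give $\|g\|_{H^2}\le e^{C/h}\delta\|\phi\|$.

Choose $\sigma$ by Lemma \ref{average}. This choice does not depend on $\phi$. By (\ref{green}),
\[
\|\tilde S-S_h(V_{w+W,\tau+\sigma})\|\le e^{C/h}\delta^{1/2}\le e^{C/h}(3/4)^{A/(400h)}.
\]
We now fix $A$ so large that the right-hand side is less than $\frac12e^{-K/h}$.

Finally, $W$ and $\sigma$ are negligible, and the radii of the new discs add up to $O(\hbar)$. So, for large $n$, the pair $(w+W,\tau+\sigma)$ is admissible and the $C^k$ bound holds.
\end{proof}

\paragraph{Infinitely many frequencies}
\begin{proof}[Proof of Theorem \ref{main}]
List the given families as $(U_h^1),(U_h^2),\dots$, so that each appears infinitely often. Start from $V^{(0)}:=V_{0,0}$. Applying Proposition \ref{step} repeatedly, we find $h_j\le2^{-j}$ and potentials $V^{(j)}$, associated with admissible pairs, such that
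\[
\|V^{(j)}-V^{(j-1)}\|_{C^j}\le h_j,\qquad\|S_{h_j}(V^{(j)})-U_{h_j}^j\|<e^{-K/h_j}.
\]
For fixed $h$, $S_h(V)$ depends continuously on $V\in L^\infty$ with support in a fixed compact set. So the second inequality persists under perturbations of $V^{(j)}$ of some size $\epsilon_j>0$. Since each $h_l$ can be taken as small as we wish, we may require that $h_l\le2^{-l}\epsilon_j$ for all $l>j$.

The sequence $V^{(j)}$ then converges in $C^\infty$ to a potential $V$. It equals $V_1$ on $\{r\ge2L\}$, and $V\le\max(V_0,1/2)$. For every $j$ we have $\|S_{h_j}(V)-U_{h_j}^j\|\le e^{-K/h_j}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cloak}]
For any potential $V$, (\ref{green}) gives $\Id-S_h(V)=\frac i{2h}S_h(V)E_V^*VE_0$. By (\ref{burq}) and the bound $|J_m(x)|\le(e|x|/(2|m|))^{|m|}$, there is $R_V$ such that, for small $h$,
\begin{equation}\label{tail}
\|(S_h(V)^{\pm1}-\Id)e^{im\omega}\|\le e^{-|m|}\qquad\text{for }|m|\ge R_V/h.
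\end{equation}
In particular $U_h:=S_h(V_2)$ belongs to $\mathcal U_h(R,2K)$ for some $R$. Let $V$ and $h_j$ be given by Theorem \ref{main}, with $2K$ in place of $K$.

Expand the kernel of $S_{h_j}(V)-S_{h_j}(V_2)$ in a double Fourier series. For a large constant $C$, the $O(h_j^{-2})$ coefficients with both indices at most $C/h_j$ in modulus are $O(e^{-2K/h_j})$. By (\ref{tail}), the moduli of the others add up to $O(e^{-2K/h_j})$. The claim follows after discarding finitely many $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{phases}]
Take $V_0:=V_{rad}$, $\mathcal O:=\{V_{rad}>1\}$ and $K:=1$. A modification of $V_0$ in a compact subset of $\mathcal O$ does not affect the trajectories coming from infinity. So (i) follows from Lemma \ref{example}.

Let $\nu$ be a positive measure of mass at most $4\pi R$. Adding an atom at $1$, we may assume that its mass is $4\pi R$. Choose points $z_{h,k}\in\Sp^1$, $|k|\le R/h$, such that $2\pi h\sum_k\delta_{z_{h,k}}\to\nu$ weakly. The span of the Fourier modes $|m|\le R/h$ is invariant under $J$, so it has an orthonormal basis fixed by $J$. Let $U_h$ act on this basis with eigenvalues $z_{h,k}$, and as the identity on the other modes. Then $U_h\in\mathcal U_h(R,K)$.

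Suppose that $\|S_h(V)-U_h\|\le\epsilon:=e^{-K/h}$. Since $U_h$ is normal, the spectrum of $U_h+t(S_h(V)-U_h)$ stays in the closed $\epsilon$-neighbourhood of the spectrum of $U_h$ for $0\le t\le1$. The components of this neighbourhood have diameter $O(\epsilon/h)$. By continuity of the Riesz projections, each component not containing $1$ holds as many eigenvalues of $S_h(V)$ as of $U_h$. Hence $\langle\mu_h,f\rangle\to\int f\,d\nu$ along any sequence of such $h$ tending to $0$.

Now apply Theorem \ref{main} to the families associated with a countable, weakly dense set of measures of mass $4\pi R$. Each of these measures is a limit of $\mu_h$ along a sequence. The set of such limits is closed, by a diagonal argument, and this proves (ii).
\end{proof}

\end{document}
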